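\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem*{MainCor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}_{\infty}}
\newcommand{\HF}{\mathrm{H}\mathcal{F}}
\newcommand{\LHF}{\mathrm{LH}\mathcal{F}}

\title{Weak coherence of groups by counting supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Goldfarb proved that a finitely generated group with straight finite decomposition complexity is weakly coherent, and that it is weakly regular coherent if it is also torsion-free and lies in Kropholler's class $\LHF$.

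We give a short, self-contained proof. Controlled algebra is replaced by one inequality between sizes of supports, which passes from each map in a free resolution to the next. The same argument applies to all finitely generated groups with Yu's property~A.
\end{abstract}

\maketitle

\section*{Introduction}

The large-scale geometry of a finitely generated group $\Gamma$ can force finiteness properties on modules over the group ring $R[\Gamma]$. Carlsson and Goldfarb \cite{CG:04} introduced weak regular coherence as a substitute for Waldhausen's regular coherence \cite{W:78} in computations of algebraic $K$-theory, and studied it for groups of finite asymptotic dimension. Goldfarb \cite{G:13} extended their work to groups with straight finite decomposition complexity (sFDC), a condition due to Dranishnikov and Zarichnyi \cite{DZ:14}. Goldfarb and Grossman \cite{GG:18,GG:20} later proved permanence theorems for a related coarse property. For spaces with sFDC, \cite{GG:18} refers back to the argument of \cite{G:13}.

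That argument works with modules filtered by the subsets of $\Gamma$. It follows three properties of filtrations (lean, split, insular) through kernels, images, cokernels and a tower of decompositions, and it ends with an appeal to Kropholler's structure theorem for syzygies \cite{K:99}. The purpose of this paper is to give a simpler proof of the result, \cite[Theorem 3.9]{G:13}, using only counting and textbook homological algebra. All terms are defined below.

\begin{MainThm}[Goldfarb]
Every finitely generated group with sFDC is weakly coherent. If the group is also torsion-free and lies in $\LHF$, then it is weakly regular coherent.
\end{MainThm}

The proof also gives the following extension, which we have not found in the literature.

\begin{MainCor}
Both assertions remain true when sFDC is weakened to Yu's property~A.
\end{MainCor}

We work with free modules only. Call a map between them \emph{undistorted} if each element of the image has a preimage whose support is larger by at most a fixed factor. For such a map, a pigeonhole argument shortens any nonzero element of the kernel by subtracting a kernel element of bounded size, as in Dehn's algorithm. This shows at once that the kernel is finitely generated and that the next map in the resolution is undistorted (Theorem~\ref{T:kernel}). The only geometric input is that a finite subset of $\Gamma$ falls into small pieces when a small fraction of its points is removed.

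Several ingredients are borrowed. Cutting a kernel element and repairing the cut with a preimage is the move used in \cite[Proposition 2.3]{G:13}. The geometric input is Elek's local hyperfiniteness \cite{E:21}, a form of the metric sparsification property of \cite{CTWY:08}. It can be deduced from sFDC through \cite{DZ:14,BNSWW:13}, but we prove it directly by the familiar device of deleting a sparse layer. Measuring chains by their supports and splitting cycles into connected components are standard in the study of filling functions; see \cite{KK:21,We:26}. Finally, the passage from type $\FP$ to finite projective dimension is due to Kropholler and Cornick \cite{K:93,CK:96,K:99}. We include a short version of Kropholler's argument that needs no structure theorem. What is new is the use of undistorted maps as the inductive hypothesis, together with the shortening argument.

\section{Geometric preliminaries}

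Throughout, $\Gamma$ is a finitely generated group with identity $e$ and a left-invariant word metric $d$. For $S\subset\Gamma$, we write $S[b]$ for the set of points within distance $b$ of $S$. In particular $\gamma[b]$ is a ball, and its cardinality is finite and independent of $\gamma$.

A family of subsets is \emph{$r$-disjoint} if distinct members are more than $r$ apart. The \emph{$r$-components} of $S$ are the classes of the equivalence relation on $S$ generated by $d(\gamma,\gamma')\le r$. They form an $r$-disjoint family, and an $r$-component with at most $N$ points has diameter at most $Nr$.

\begin{Def}[sFDC]
The group $\Gamma$ has \emph{straight finite decomposition complexity} if for all positive numbers $\rho_1\le\rho_2\le\cdots$ there are families $\mathcal{Y}_0=\{\Gamma\},\mathcal{Y}_1,\dots,\mathcal{Y}_n$ of subsets of $\Gamma$ with two properties. Each member of $\mathcal{Y}_{i-1}$ has the form $U\cup V$, where each of $U$ and $V$ is the union of a $\rho_i$-disjoint subfamily of $\mathcal{Y}_i$. The members of $\mathcal{Y}_n$ have uniformly bounded diameter.
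\end{Def}

\begin{Def}\label{D:hyp}
The group $\Gamma$ is \emph{locally hyperfinite} if for all $r,\varepsilon>0$ there is a number $N$ with the following property. Every finite set $S\subset\Gamma$ has a subset $Z$ such that $|Z|\le\varepsilon|S|$ and every $r$-component of $S\setminus Z$ has at most $N$ points.
\end{Def}

\begin{Prop}\label{P:hyp}
If $\Gamma$ has sFDC, then it is locally hyperfinite.
\end{Prop}

\begin{proof}
Choose integers $k_i\ge 2^i/\varepsilon$ and put $t_0=0$, $t_i=t_{i-1}+k_ir$. Take families $\mathcal{Y}_0,\dots,\mathcal{Y}_n$ for the numbers $\rho_i=2t_i+r$. Given $S$, we find sets $S=S_0\supset\dots\supset S_n$ such that $|S_{i-1}\setminus S_i|\le|S|/k_i$ and each $r$-component of $S_i$ lies in $Y[t_i]$ for some $Y\in\mathcal{Y}_i$.

Let $P\subset Y[t_{i-1}]$ be an $r$-component of $S_{i-1}$, and write $Y=U\cup V$ as in the definition of sFDC. Delete from $P$ a smallest one of the $k_i$ disjoint layers
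\[
P\cap\bigl(U[s+r]\setminus U[s]\bigr),\qquad s=t_{i-1},\ t_{i-1}+r,\ \dots,\ t_i-r.
\]
This removes at most $|P|/k_i$ points. A step of length at most $r$ cannot cross the deleted layer. So an $r$-component of the remainder either lies in $U[t_i]$, or misses $U[t_{i-1}]$ and hence lies in $V[t_i]$. The $t_i$-enlargements of the sets in a $\rho_i$-disjoint family are $r$-disjoint, so the component lies in the $t_i$-enlargement of a single member of $\mathcal{Y}_i$. Doing this for every $P$ defines $S_i$.

The set $Z=S\setminus S_n$ has at most $\sum_i|S|/k_i\le\varepsilon|S|$ points. The diameters of the $r$-components of $S_n$, and therefore their cardinalities, are bounded independently of $S$.
\end{proof}

\section{Supports in free modules}

Let $R$ be a ring with unit and put $A=R[\Gamma]$. All modules are left modules. We regard $x\in A^m$ as a finitely supported function $\Gamma\to R^m$. We write $|x|$ for the cardinality of $\supp x$, and $x_P$ for the element that agrees with $x$ on $P\subset\Gamma$ and vanishes elsewhere. The elements supported in a set $S$ form a free $R$-module $A^m(S)$.

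Let $\varphi\colon A^m\to A^l$ be $A$-linear. Choose $b\ge1$ so that the images of the basis elements are supported in $e[b]$. By equivariance, $\supp\varphi(x)\subset(\supp x)[b]$ for every $x$. Therefore
\begin{equation}\label{E:size}
|\varphi(x)|\le |e[b]|\cdot|x|
\qquad\text{and}\qquad
|\varphi(x)|=\sum_P|\varphi(x_P)|,
\end{equation}
where $P$ runs over the $2b$-components of $\supp x$. The equality holds because the sets $P[b]$ are pairwise disjoint.

\begin{Def}
The map $\varphi$ is \emph{bicontrolled} if $b$ can be chosen so that, in addition, $\im\varphi\cap A^l(S)\subset\varphi\bigl(A^m(S[b])\bigr)$ for all $S\subset\Gamma$. It is \emph{undistorted} if there is $C>0$ such that every $w\in\im\varphi$ has a preimage $y$ with $|y|\le C|w|$.
\end{Def}

The first notion is that of \cite{G:13}, specialized to free modules. Taking $S=\supp w$ shows that \emph{a bicontrolled map is undistorted}, with $C=|e[b]|$.

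Recall that $R$ is \emph{coherent} if every homomorphism between finitely generated free $R$-modules has finitely generated kernel. Noetherian rings are coherent.

\begin{Thm}\label{T:kernel}
Let $\Gamma$ be locally hyperfinite and let $R$ be coherent. The kernel $K$ of an undistorted map $\varphi\colon A^m\to A^l$ is the image of an undistorted map $\psi\colon A^k\to A^m$.
\end{Thm}

\begin{proof}
Take $b$ and $C$ as above, and put $r=2b$ and $\beta=|e[b]|$. Choose $\varepsilon>0$ with $C\beta\varepsilon<1-\varepsilon$, and let $N$ be given by Definition~\ref{D:hyp}. We claim that
\begin{equation}\label{E:shorten}
\text{for each nonzero $z\in K$ there is $u\in K$ with $|u|\le2N$ and $|z-u|<|z|$.}
\end{equation}
Let $S=\supp z$, choose $Z\subset S$ as in Definition~\ref{D:hyp}, and let $P$ run over the $r$-components of $S\setminus Z$. Since $\varphi(z_{S\setminus Z})=-\varphi(z_Z)$, formula \eqref{E:size} gives
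\[
\sum_P C\,|\varphi(z_P)|=C\,|\varphi(z_Z)|\le C\beta\varepsilon|S|<(1-\varepsilon)|S|\le\sum_P|P|.
\]
So $C|\varphi(z_P)|<|P|$ for some $P$, and there is $y$ with $\varphi(y)=\varphi(z_P)$ and $|y|<|P|$. Then $u=z_P-y$ lies in $K$ and $|u|\le2N$. Also $z-u=z_{S\setminus P}+y$ has fewer than $|S|$ points in its support. This proves \eqref{E:shorten}.

By induction, each $z\in K$ is a sum of at most $|z|$ elements $u\in K$ with $|u|\le2N$. Each such $u$ is the sum of its restrictions to the $r$-components of its support. There are at most $2N$ of these, their supports have diameter at most $2Nr$, and they lie in $K$ by \eqref{E:size}. Thus $z$ is a sum of at most $2N|z|$ translates $\gamma v$ of elements $v$ of
\[
L=\ker\bigl(\varphi\colon A^m(e[2Nr])\longrightarrow A^l(e[2Nr+b])\bigr).
\]
As $R$ is coherent, $L$ is a finitely generated $R$-module. Let $\psi\colon A^k\to A^m$ send the basis to a set of $R$-generators of $L$, so that $\im\psi\subset K$. Each $\gamma v$ has a $\psi$-preimage supported in $\{\gamma\}$. Hence $z=\psi(x)$ for some $x$ with $|x|\le2N|z|$.
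\end{proof}

A module is of \emph{type $\FP$} if it has a resolution by finitely generated projective modules. Applying the theorem repeatedly produces such a resolution.

\begin{Cor}\label{C:FP}
If $\Gamma$ is locally hyperfinite and $R$ is coherent, then the cokernel of every undistorted map $A^m\to A^l$ is of type $\FP$. \qed
\end{Cor}

\section{Applications}

\subsection{Weak regular coherence under sFDC}

\begin{Def}[{\cite{CG:04,G:13}}]
An \emph{admissible presentation} of an $A$-module exhibits it as the cokernel of a bicontrolled map $A^m\to A^l$. The group $\Gamma$ is \emph{weakly coherent} if, for every noetherian $R$, all $A$-modules with admissible presentations are of type $\FP$. It is \emph{weakly regular coherent} if, for every coherent $R$ of finite global dimension, all such modules have finite resolutions by finitely generated projective $A$-modules.
\end{Def}

We recall Kropholler's hierarchy \cite{K:93}. The groups of level $0$ are the finite groups. A group $H$ has level at most $\alpha$, for an ordinal $\alpha>0$, if there is a finite-dimensional contractible $H$-CW complex whose cell stabilizers have level less than $\alpha$. The groups that have a level form the class $\HF$. A group lies in $\LHF$ if each of its finite subsets is contained in a subgroup from $\HF$. So a finitely generated group in $\LHF$ lies in $\HF$.

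The next statement is known from \cite{K:93,CK:96,K:99}. The proof follows the method of \cite{K:93}, with the functors $T^i$ serving as an explicit model of complete cohomology (cf.\ \cite{M:94}).

\begin{Prop}\label{P:pd}
Let $\Gamma\in\HF$ be torsion-free and let $R$ have finite global dimension. Then every $A$-module $M$ of type $\FP$ has a finite resolution by finitely generated projective $A$-modules.
\end{Prop}

\begin{proof}
It suffices to find some projective resolution of finite length, since then all high syzygies in a resolution by finitely generated projectives are projective. As $A$ is free over $R$, we may replace $M$ by a high syzygy of type $\FP$ and assume that $M$ is projective over $R$.

Unmarked tensor products are over $\Z$, with $\Gamma$ acting diagonally and $R$ acting on the last factor. Let $I\subset\Z[\Gamma]$ be the augmentation ideal and put $M_n=I^{\otimes n}\otimes M$. There are exact sequences
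\begin{equation}\tag{$E_n$}
0\longrightarrow M_{n+1}\longrightarrow\Z[\Gamma]\otimes M_n\longrightarrow M_n\longrightarrow0.
\end{equation}
Each $M_n$ is projective over $R$, so $\Z[\Gamma]\otimes M_n\cong A\otimes_RM_n$ is projective over $A$. Thus the sequences $(E_n)$ splice to a projective resolution of $M$.

For a $\Z$-free $\Z[\Gamma]$-module $V$ and $i\in\Z$, put
\[
T^i(V)=\colim_n\,\Ext_A^{i+n}(M,V\otimes M_n),
\]
where the transition maps are the connecting homomorphisms of $V\otimes(E_n)$. Call $V$ \emph{negligible} if $T^i(V)=0$ for all $i$. We need three facts.
\begin{enumerate}
\item[(a)] $\Z[\Gamma]$ is negligible. Indeed, $\Z[\Gamma]\otimes(E_n)$ ends in a projective module, so it splits and the transition maps vanish.
\item[(b)] Direct sums of negligible modules are negligible. Indeed, $\Ext^j_A(M,-)$ commutes with direct sums because $M$ is of type $\FP$.
\item[(c)] If $0\to V'\to V\to V''\to0$ is an exact sequence of $\Z$-free modules with $V'$ and $V$ negligible, then $V''$ is negligible. Indeed, the sequence stays exact on tensoring with $M_n$, and the resulting long exact sequences commute with the transition maps up to sign. So $T^i(V)\to T^i(V'')\to T^{i+1}(V')$ is exact.
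\end{enumerate}

We show by induction on the level that $\Z[\Gamma/H]$ is negligible for every subgroup $H\le\Gamma$ in $\HF$. At level $0$ the subgroup is trivial, and (a) applies. At a higher level, induce from $H$ to $\Gamma$ the augmented cellular chain complex of the given $H$-CW complex. This gives an exact sequence
\[
0\longrightarrow V_q\longrightarrow\cdots\longrightarrow V_0\longrightarrow\Z[\Gamma/H]\longrightarrow0
\]
in which each $V_j$ is a direct sum of modules $\Z[\Gamma/H']$ with $H'$ of lower level. The $V_j$ are negligible by (b), and their submodules are $\Z$-free. Applying (c) from left to right shows that $\Z[\Gamma/H]$ is negligible.

Taking $H=\Gamma$ gives $T^0(\Z)=0$. Hence the identity of $M$ maps to zero in $\Ext^n_A(M,M_n)$ for some $n\ge1$. In the resolution above, its image is represented up to sign by the projection $\Z[\Gamma]\otimes M_n\to M_n$. This cocycle is a coboundary exactly when the identity of $M_n$ extends to $\Z[\Gamma]\otimes M_{n-1}$. So $(E_{n-1})$ splits, and the syzygy $M_{n-1}$ is projective.
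\end{proof}

\begin{Thm}[Main Theorem]\label{T:main}
Let $\Gamma$ be a finitely generated group that has sFDC or, more generally, is locally hyperfinite. Then $\Gamma$ is weakly coherent. If $\Gamma$ is also torsion-free and lies in $\LHF$, then it is weakly regular coherent.
\end{Thm}

\begin{proof}
By Proposition~\ref{P:hyp}, sFDC implies local hyperfiniteness. Bicontrolled maps are undistorted, so Corollary~\ref{C:FP} shows that, for coherent $R$, every module with an admissible presentation is of type $\FP$. This gives the first assertion, and Proposition~\ref{P:pd} gives the second.
\end{proof}

\begin{Rem}
In \cite{G:13} the Main Theorem is combined with other work to study the $K$-theoretic assembly map and the Whitehead group. We do not revisit that deduction. Nor do we reprove the auxiliary theorem on leanness of kernels, \cite[Theorem 2.5]{G:13}. Our proof bypasses it, and the maps in our resolutions are only shown to be undistorted.
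\end{Rem}

\subsection{Groups with property A}

Groups with sFDC have Yu's property~A \cite{DZ:14}. To treat the larger class we quote one result, which was not used above; see \cite[Proposition 3.2, Remark 3.7 and Theorem 3.8]{BNSWW:13}. Let $X$ be a metric space of bounded geometry with property~A, and let $r>0$ and $0<c<1$. Then there is $D$ such that every probability measure on $X$ gives mass at least $c$ to the union of some $r$-disjoint family of sets of diameter at most $D$.

\begin{Cor}
Every finitely generated group with property~A is weakly coherent. If it is also torsion-free and lies in $\LHF$, then it is weakly regular coherent.
\end{Cor}

\begin{proof}
Let $0<\varepsilon<1$. Apply the quoted result with $c=1-\varepsilon$ to the uniform measure on a nonempty finite set $S\subset\Gamma$, and let $Z$ be the part of $S$ not covered by the family. This verifies Definition~\ref{D:hyp} with $N=|e[D]|$, so Theorem~\ref{T:main} applies.
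\end{proof}

For example, all finitely generated amenable groups are weakly coherent. So are the groups $\mathrm{Out}(F_n)$, which have property~A by \cite{BGH:22}.

\end{document}
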